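\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\FPdim}{\mathsf{FPdim}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Tr}{\operatorname{Tr}}
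\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathsf{S}}

\title{Integral Hodge Structures on Conformal Blocks\\ and Pivotal Structures on Braided Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the double dual functor of a complex braided fusion category is given by $\exp(2\pi i h)$, where $h$ is the Hodge grading of its conformal blocks. As an application, we show that the conformal blocks carry a Hodge structure with integer degrees, compatible with gluing, if and only if the category is pivotal. Thus the rational degrees in the existence theorem of Godfard [arXiv:2406.07459] can be made integral for every ribbon fusion category, and in all genera for every modular fusion category. We also characterize sphericality and pseudo-unitarity by Hodge degrees, and recover the categorical dimensions from Hodge numbers.
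\end{abstract}

\section{Introduction}

\subsection{Motivation}

A braided fusion category $\cB$ over $\mC$ defines local systems on the configuration spaces of the plane. They are called \emph{conformal blocks}, and their fibers are the spaces $\Hom(c,x_1\otimes\dots\otimes x_n)$. The examples coming from Lie theory are of geometric origin and therefore carry variations of Hodge structure, see \cite{BFM,God1} and the references there. Their period maps and signatures have been used to study moduli spaces of curves \cite{DM}.

Godfard \cite{God2} proved that no geometric model is needed. The conformal blocks of \emph{every} braided fusion category carry complex variations of Hodge structure compatible with gluing. However, the Hodge degrees in this theorem are rational numbers. On a single local system one can make them integers, because each irreducible summand can be shifted separately. Compatibility with gluing allows only one shift for each simple object of $\cB$. Since cohomology has integer Hodge degrees, the following question arises.
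\begin{center}
\emph{When can the Hodge degrees be made integral, compatibly with gluing?}
\end{center}
For the $\mathrm{SU}(2)$ theories treated in \cite{God1,God2}, integer degrees come from an explicit geometric construction, as they do for the motivic local systems of \cite{BFM}. To our knowledge, the general question has been open even for modular categories.

The answer involves a second, purely algebraic problem. Etingof--Nikshych--Ostrik conjectured that every fusion category is pivotal \cite[Conjecture~2.8]{ENO}. Lin--Zheng recently disproved this \cite{LZ}, and Lin--Wang--Zheng found a pivotal fusion category with no spherical structure \cite{LWZ}. Whether every \emph{braided} fusion category is pivotal remains open; see Li--Ruan \cite{LR} for a reformulation in terms of dimensions of transparent objects.

In this paper we show that, for each braided fusion category, the obstruction to integral Hodge degrees is the same as the obstruction to a pivotal structure.

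\subsection{Statements of results}

Let $\cB$ be a braided fusion category over $\mC$. For a simple object $x$, let $|x|>0$ be the square root of its squared norm, and let $u_x\colon x\to x^{**}$ be the isomorphism of quantum trace $1$. The failure of $u$ to be monoidal is an operator
\[K=u_{a\otimes b}^{-1}(u_a\otimes u_b)\]
on each multiplicity space $H_{ab}^c=\Hom(c,a\otimes b)$. It describes the double dual as a tensor functor. We single out one Hodge structure on $\cB$, which we call \emph{balanced}, and prove the following result.

\begin{Theorem*}[see Theorem~\ref{thm:main}]
All degrees of the balanced Hodge structure lie in $\frac12\mZ$. On the part of $H_{ab}^c$ of degree $p$, the operator $K$ is the scalar
\[(-1)^{2p}\,\frac{|c|}{|a|\,|b|}.\]
\end{Theorem*}

For $\mathrm{SU}(2)$, this agrees with Godfard's computation of Hodge numbers from the signs of Hermitian forms, see Section~\ref{sec:examples}. In general, it answers the question above.

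\begin{Theorem*}[see Theorem~\ref{thm:integral} and Corollary~\ref{cor:modular}]
The category $\cB$ is
\begin{itemize}\itemsep=0pt
\item pivotal if and only if it has an integral Hodge structure,
\item spherical if and only if it has an integral Hodge structure which is self-dual,
\item pseudo-unitary if and only if its balanced Hodge structure is integral.
\end{itemize}
In particular, every ribbon fusion category has an integral Hodge structure. The modular functor of a modular fusion category has one in all genera.
\end{Theorem*}

We also show that the Hodge numbers determine the norms $|x|$, and hence the global dimension (Corollary~\ref{cor:dims}). We do not decide whether every braided fusion category is pivotal. By the second theorem, that problem is equivalent to the integrality of Hodge degrees for all braided fusion categories.

The first theorem is an indefinite version of the familiar positivity argument which makes unitary fusion categories spherical. We expand the vector of the unit fusion channel in the crossed channel and measure its components with a polarization. The difficulty is that a polarization is only known to be invariant under braids, so it need not make the fusion channels orthogonal. We produce one which does by adding many auxiliary strands. A growth estimate shows that some irreducible braid group representation on these strands can have trivial monodromy with a simple object only if that object is the unit.

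Section~\ref{sec:background} collects what we need on the double dual and on Godfard's theorem. Section~\ref{sec:results} constructs the balanced Hodge structure and the polarizations, proves the two theorems, and ends with examples. Appendix~\ref{appendix} bounds the growth of braided symmetric powers.

\section{Background}\label{sec:background}

\subsection{Braided fusion categories and the double dual}

Our conventions follow \cite{EGNO}. Let $\cB$ be a braided fusion category over $\mC$ with braiding $\beta$, and let $\cO$ be a set of representatives of its simple objects. We suppress associators, identify $(X\otimes Y)^*$ with $Y^*\otimes X^*$, and write
\[M_{X,Y}=\beta_{Y,X}\beta_{X,Y},\qquad H_{ab}^c=\Hom(c,a\otimes b),\qquad R=\bigoplus_{x\in\cO}x.\]
For $F\in\End(X)$, let $\tr(F)$ be the sum of the ordinary traces of $F$ on the spaces $\Hom(c,X)$, $c\in\cO$. We denote by $\pi_X\in\End(X)$ the projection onto the $\one$-isotypic summand.

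The category $\cB$ is \emph{non-degenerate} if $M_{R,e}\neq\ide$ for every simple object $e\not\cong\one$. Any $\cB$ is a braided fusion subcategory of its Drinfeld center $\cZ(\cB)$, which is non-degenerate \cite[Section~8.20]{EGNO}.

The quantum trace of $u\colon X\to X^{**}$ is $\Tr(u)=\ev_{X^*}(u\otimes\ide)\coev_X$. A simple object $x$ is isomorphic to $x^{**}$, and such an isomorphism has nonzero quantum trace \cite[Section~4.8]{EGNO}. Hence there is a unique natural isomorphism $u_X\colon X\to X^{**}$ with $\Tr(u_x)=1$ for all simple $x$. It satisfies $\Tr(u_XF)=\tr(F)$. We set
\[K=K_{X,Y}=u_{X\otimes Y}^{-1}(u_X\otimes u_Y).\]
The squared norm $|x|^2=|x^*|^2$ of a simple object is positive \cite[Theorem~2.3]{ENO}, and $|x|$ denotes its positive square root.

The next lemma is standard. The involutions $T$ are the pivotal operators studied in \cite{Bar}.

\begin{Lemma}\label{lem:K}\quad
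\begin{enumerate}\itemsep=0pt
\item[$(a)$] Pivotal structures on $\cB$ correspond to functions $d\colon\cO\to\mC^\times$ such that $K=d_c/(d_ad_b)$ on each $H_{ab}^c$. The number $d_x$ is the dimension of $x$, and the structure is spherical if and only if $d_x=d_{x^*}$ for all $x$.
\item[$(b)$] On $H_{ab}^c$ we have $K=\frac{|c|}{|a||b|}\,T$ with $T^2=\ide$.
\item[$(c)$] On $H_{ab}^c$, the operator $M_{a,b}$ is a nonzero scalar multiple of $T$. It has finite order.
\end{enumerate}
\end{Lemma}

\begin{proof}
A natural isomorphism from the identity to the double dual has components $d_xu_x$. It is monoidal exactly under the condition in (a).

For (b), we use the sphericalization of $\cB$ \cite[Remark~3.1 and Proposition~5.14]{ENO}. Its simple objects are the pairs $(x,\pm|x|u_x)$, and its tensor product is $(X,f)\otimes(Y,g)=(X\otimes Y,f\otimes g)$. Decomposing $(a,|a|u_a)\otimes(b,|b|u_b)$ into simple objects gives the claim.

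The Drinfeld isomorphism $\psi_X\colon X\to X^{**}$ satisfies $\psi_X\otimes\psi_Y=\psi_{X\otimes Y}M_{X,Y}$ \cite[Sections~8.9 and~8.10]{EGNO}. Each $\psi_x$ is a nonzero multiple of $u_x$, so $M_{a,b}$ is a nonzero multiple of $K$ on $H_{ab}^c$. In particular it is diagonalizable. Its eigenvalues are roots of unity by Vafa's theorem \cite{Eti}.
\end{proof}

\subsection{Hodge structures on conformal blocks}

For simple objects $x_1,\dots,x_n,c$, the pure braid group acts on
\[V(x_1,\dots,x_n;c)=\Hom(c,x_1\otimes\dots\otimes x_n).\]
As explained in \cite{God2}, this representation defines a flat bundle, the \emph{conformal block}, on a connected smooth proper Deligne--Mumford stack $\cM_n$. This is a moduli stack of twisted stable curves of genus zero with $n+1$ marked points. The conformal blocks come with gluing isomorphisms along the boundary, vacuum isomorphisms which remove a point labelled $\one$, and permutation isomorphisms. These data form the \emph{braided functor} of $\cB$.

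\begin{Definition}
A \emph{variation of Hodge structure} on a flat bundle $(E,\nabla)$ is a $C^\infty$ decomposition $E=\bigoplus_{p\in\mQ}E^p$ with the following properties.
\begin{itemize}\itemsep=0pt
\item The connection maps sections of $E^p$ to $A^{1,0}(E^{p-1})\oplus A^1(E^p)\oplus A^{0,1}(E^{p+1})$.
\item There exists a flat Hermitian form $Q$, called a \emph{polarization}, for which the $E^p$ are orthogonal and $(-1)^{\lfloor p\rfloor}Q$ is positive definite on $E^p$.
\end{itemize}
A \emph{Hodge structure on $\cB$} is a variation of Hodge structure on each conformal block such that the gluing, vacuum and permutation isomorphisms preserve degrees. It is \emph{integral} if all degrees which occur are integers.
\end{Definition}

No compatibility is required of the polarizations. In \cite{God2} the summands have bidegrees $(p,q)$, with $p+q$ constant on each block. Replacing $(p,q)$ by $(p,-p)$ preserves all the axioms, so we only record $p$.

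\begin{Theorem}[{\cite[Section~1.3]{God2}, \cite{God3}}]\label{thm:Godfard}
Let $\cB$ be a braided fusion category over $\mC$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The conformal blocks of $\cB$ are semisimple, and $\cB$ admits a Hodge structure.
\item[$(b)$] Any two Hodge structures differ by a \emph{shift}. That is, for some $\delta\colon\cO\to\mQ$ with $\delta_\one=0$, their degrees on $V(x_1,\dots,x_n;c)$ differ by $\delta_{x_1}+\dots+\delta_{x_n}-\delta_c$.
\item[$(c)$] If $\cB$ is modular, then a Hodge structure on $\cB$ extends uniquely to the modular functor of $\cB$ in all genera, compatibly with gluing, vacuum and permutations.
\end{enumerate}
\end{Theorem}

We will use a Hodge structure through its values at the boundary. Each bracketing $t$ of $x_1\otimes\dots\otimes x_n$ gives a maximally degenerate point of $\cM_n$, which is a limit of ordered real configurations. The fiber at this point is $V(x_1,\dots,x_n;c)$, and parallel transport through real configurations is the associator. So each $t$ gives a grading of this one vector space. We write $h_t$ for the operator which is multiplication by $p$ in degree $p$, and record three facts.
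\begin{enumerate}\itemsep=2pt
\item[(H1)] The case $n=2$ defines a natural endomorphism $h_{X,Y}$ of $X\otimes Y$. It vanishes if $X$ or $Y$ is $\one$, and the braiding intertwines $h_{X,Y}$ with $h_{Y,X}$. By gluing, $h_t$ is the sum of the operators $h_{X,Y}$ over all products $X\otimes Y$ formed in $t$.
\item[(H2)] For $r\in\mQ$, the subbundle $\bigoplus_{p\in r+\mZ}E^p$ is flat. Hence the sum of the eigenspaces of $h_t$ with eigenvalues in $r+\mZ$ does not depend on $t$.
\item[(H3)] By the theorem of the fixed part \cite[Section~1.11]{Del}, the homogeneous components of a flat section of a variation of Hodge structure are flat. If the monodromy is finite, passing to a finite cover shows that each $E^p$ is flat. In that case $h_t$ does not depend on $t$.
\end{enumerate}
We denote a Hodge structure by $h$, and its shift by $\delta$ by $h+\partial\delta$.

\begin{Definition}
A Hermitian form $Q$ on $\Hom(c,X_1\otimes\dots\otimes X_n)$ is \emph{polarizing} if it is invariant under pure braids and there is a function $\varepsilon\colon\mQ\to\{\pm1\}$ with $\varepsilon(p+1)=-\varepsilon(p)$ such that, for every bracketing $t$, the eigenspaces of $h_t$ are orthogonal and $\varepsilon(p)Q$ is positive definite on the eigenspace for $p$.
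\end{Definition}

Polarizing forms are non-degenerate, and every polarization gives one.

\begin{Lemma}\label{lem:probe}
Fix a Hodge structure on $\cB$. Let $X=x_1\otimes\dots\otimes x_n$ be a product of $n\geq0$ simple objects, let $f$ be simple, and let $N\geq2$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The space $\Hom(f,X\otimes R^{\otimes N})$ has a polarizing form which is invariant under all braids whose permutation fixes the first $n$ strands.
\item[$(b)$] The image $A_N$ of the group algebra of the braid group $B_N$ in $\End(R^{\otimes N})$ is semisimple. Its central idempotents commute with $h_t$ for every bracketing $t$ of $R^{\otimes N}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space in (a) is the fiber of a direct sum of conformal blocks. Permutations of the last $N$ points act on this variation of Hodge structure. The sum of the translates of a polarization under these permutations is again a polarization, and it has the required invariance.

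The pure braid group has finite index in $B_N$ and acts semisimply on each $\Hom(f,R^{\otimes N})$, so $A_N$ is semisimple. Let $C$ be the commutant of $B_N$ on this space. It consists of the flat endomorphisms which commute with the permutations. By (H3), $C$ is stable under the derivation $[h_t,-]$. A central idempotent of $A_N$ acts as a central idempotent of $C$, and every derivation of $C$ annihilates such an element.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The balanced Hodge structure}

We first use duality to remove the freedom to shift.

\begin{Lemma}\label{lem:dual}
For every Hodge structure $h$ on $\cB$, there is a Hodge structure $h^\vee$ with
\[h^\vee_{Y^*,X^*}=(h_{X,Y})^*.\]
\end{Lemma}

\begin{proof}
The stacks $\cM_n$ and their structure maps are defined over $\mR$. Given a conformal block $E$, pull back the dual bundle along complex conjugation and place the dual of $E^p$ in degree $p$. Dualizing interchanges the raising and lowering parts of the connection, and conjugating interchanges $A^{1,0}$ and $A^{0,1}$. So we again obtain variations of Hodge structure, compatible with gluing, vacuum and permutations.

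Complex conjugation fixes real configurations and inverts the standard braid generators. Thus the new bundles have fibers $\Hom(x_1\otimes\dots\otimes x_n,c)$, and a generator acts by precomposition with the braiding. They are the conformal blocks of the opposite category of $\cB$, with $\beta_{Y,X}$ as its braiding from $X\otimes Y$ to $Y\otimes X$. Since $(\beta_{Y,X})^*=\beta_{Y^*,X^*}$, the functor $X\mapsto X^*$ is a braided equivalence from this category to $\cB$, with tensor structure given by the braiding. We transport the Hodge structure along it. The stated formula follows because the braiding preserves degrees.
\end{proof}

\begin{Definition}
A Hodge structure $h$ is \emph{self-dual} if $h^\vee=h$. It is \emph{balanced} if, in addition, $\coev_x\in H_{xx^*}^\one$ has degree $0$ for every simple $x$.
\end{Definition}

For a shift $\delta$, put $\bar\delta_x=\delta_{x^*}$. Then
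\begin{equation}\label{eq:dualshift}
(h+\partial\delta)^\vee=h^\vee+\partial\bar\delta.
\end{equation}

\begin{Proposition}
There is a unique balanced Hodge structure on $\cB$.
\end{Proposition}

\begin{proof}
Let $h$ be any Hodge structure and let $w_x$ be the degree of the line $H_{xx^*}^\one$. The braiding shows that $\bar w=w$. By Theorem~\ref{thm:Godfard}\,(b), we have $h^\vee=h+\partial\delta$ for some $\delta$. The line $H_{xx^*}^\one$ also has degree $w_x$ for $h^\vee$, so $\bar\delta=-\delta$. Set $\eta=(\delta-w)/2$. Then $\eta-\bar\eta=\delta$ and $\eta+\bar\eta=-w$, so $h+\partial\eta$ is balanced by \eqref{eq:dualshift}.

If $h$ and $h+\partial\eta$ are both balanced, then $\partial\bar\eta=\partial\eta$ and $\bar\eta=-\eta$. Hence $\partial\eta=0$.
\end{proof}

From now on, $h$ is the balanced Hodge structure. Its restriction to a fusion subcategory is again balanced.

Fix simple objects $a,b$ and a homogeneous basis $\{\alpha\}$ of each $H_{ab}^c$. Let $\alpha^\vee\in\Hom(a\otimes b,c)$ be the dual basis, so that $\sum_{c,\alpha}\alpha\alpha^\vee=\ide_{a\otimes b}$. Define
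\[\alpha'=(\alpha^\vee\otimes\ide_{b^*})(\ide_a\otimes\coev_b)\in H_{cb^*}^a.\]
By rigidity, the $\alpha'$ form a basis of $H_{cb^*}^a$.

\begin{Lemma}\label{lem:rotate}
If $\alpha$ has degree $p$, then $\alpha'$ is homogeneous of degree $p$.
\end{Lemma}

\begin{proof}
For simple $x,y,z$, the pure braid group on three strands is generated by the braids which give $M_{x,y}$, $M_{x\otimes y,z}$ and $M_{x,y\otimes z}$. By naturality, the last two act on $V(x,y,z;\one)$ by scalars. All three have finite order by Lemma~\ref{lem:K}\,(c), so the monodromy is finite. By (H3), the two bracketings give the same grading of $V(x,y,z;\one)$.

In $V(c,b^*,a^*;\one)$ we have
\[(\alpha'\otimes\ide_{a^*})\coev_a=(\alpha^\vee\otimes\ide_{b^*\otimes a^*})\coev_{a\otimes b}=\big(\ide_c\otimes(\alpha^\vee)^*\big)\coev_c.\]
Since $\alpha^\vee h_{a,b}=p\alpha^\vee$ and $h$ is self-dual, $(\alpha^\vee)^*$ has degree $p$. So the right-hand side has degree $p$ for the bracketing $c(b^*a^*)$. For the bracketing $(cb^*)a^*$, the map $\xi\mapsto(\xi\otimes\ide)\coev_a$ is a degree-preserving isomorphism from $H_{cb^*}^a$ onto this space. The claim follows.
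\end{proof}

\subsection{Detecting the unit object by braids}\label{sec:detect}

In this section and the next, $\cB$ is non-degenerate. Put $\rho=\FPdim(R)$.

Let $B_{1,N}\subseteq B_{N+1}$ be the group of braids whose permutation fixes the first strand. It acts on $Y\otimes R^{\otimes N}$ for every object $Y$. Erasing the first strand gives a split surjection $B_{1,N}\to B_N$, whose kernel we call $F_N$. We regard $B_N$-modules as $B_{1,N}$-modules through this surjection. For simple $e$, let
\[L_N(e)\subseteq e\otimes R^{\otimes N}\]
be the largest subobject on which $F_N$ acts trivially. It is stable under $B_N$.

\begin{Lemma}\label{lem:decay}
If $e\not\cong\one$, then $\FPdim L_N(e)\leq\FPdim(e)\,(\rho-\rho^{-1})^N$.
\end{Lemma}

\begin{proof}
Write $L_N=L_N(e)$ and $m=M_{R,e}-\ide$. By non-degeneracy, $m\neq0$. Consider the isomorphism
\[\sigma=\beta_{e,R}\otimes\ide\colon\ e\otimes R\otimes R^{\otimes N}\longrightarrow R\otimes e\otimes R^{\otimes N}.\]
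The automorphisms $\sigma^{-1}(\ide_R\otimes g)\sigma$, for $g\in F_N$, and $\sigma^{-1}(M_{R,e}\otimes\ide)\sigma$ come from elements of $F_{N+1}$. Hence $\sigma(L_{N+1})$ lies in $R\otimes L_N$ and is annihilated by $m\otimes\ide$. If $J=(m\otimes\ide)(R\otimes L_N)$, this gives
\[\FPdim L_{N+1}\leq\rho\,\FPdim L_N-\FPdim J.\]

By rigidity, $m$ corresponds to a nonzero morphism $m'\colon e\to{}^*R\otimes R\otimes e$. As $e$ is simple, $m'$ is a monomorphism, and so is $m'\otimes\ide_{R^{\otimes N}}$. The latter maps $L_N$ into ${}^*R\otimes J$. Therefore $\FPdim L_N\leq\rho\,\FPdim J$, and
\[\FPdim L_{N+1}\leq(\rho-\rho^{-1})\FPdim L_N.\]
The lemma follows by induction from $L_0=e$.
\end{proof}

By Lemma~\ref{lem:probe}\,(b), we can write
\[R^{\otimes N}=\bigoplus_U U\otimes W_U,\]
where $U$ runs through pairwise non-isomorphic irreducible $B_N$-modules and the $W_U$ are nonzero objects of $\cB$. For a module $U$, let $U^\dagger$ be the dual of its complex conjugate. By Lemma~\ref{lem:probe}\,(a), if $U$ occurs in $R^{\otimes N}$, then so does $U^\dagger$.

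\begin{Lemma}\label{lem:mult}
For every $\gamma>1$, we have $\max_U\FPdim W_U\leq\gamma^N$ for all large $N$.
\end{Lemma}

\begin{proof}
Give the opposite category $\cB^{\rm op}$ the braiding $\beta_{X,Y}^{-1}$, so that its braid group representations are dual to those of $\cB$. By Schur's lemma, the subobject of $B_N$-invariants of $(R\boxtimes R)^{\otimes N}$ in $\cB\boxtimes\cB^{\rm op}$ is $\bigoplus_U W_U\boxtimes W_U$. Its Frobenius--Perron dimension is $\sum_U(\FPdim W_U)^2$. This grows subexponentially by Proposition~\ref{prop:growth}.
\end{proof}

\begin{Proposition}\label{prop:good}
For large $N$, there is a nonempty set $\Lambda$ of irreducible $B_N$-modules occurring in $R^{\otimes N}$ such that
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\Lambda$ is closed under $U\mapsto U^\dagger$;
\item[$(b)$] no member of $\Lambda$ occurs in $L_N(e)$ for a simple object $e\not\cong\one$.
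\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Lambda$ consist of all $U$ occurring in $R^{\otimes N}$ for which neither $U$ nor $U^\dagger$ occurs in any $L_N(e)$ with $e\not\cong\one$. Nonzero objects have Frobenius--Perron dimension at least $1$. So Lemma~\ref{lem:decay} gives
\[\sum_{U\notin\Lambda}\dim U\leq2\sum_{e\not\cong\one}\FPdim L_N(e)\leq2\rho\,(\rho-\rho^{-1})^N.\]
Choose $\gamma>1$ with $\gamma(\rho-\rho^{-1})<\rho$. If $N$ is large and $\Lambda$ is empty, Lemma~\ref{lem:mult} yields
\[\rho^N=\sum_U\dim U\cdot\FPdim W_U\leq2\rho\,\gamma^N(\rho-\rho^{-1})^N,\]
which fails for large $N$.
\end{proof}

\subsection{Polarizations and fusion channels}

Fix $N\geq2$ and $\Lambda$ as in Proposition~\ref{prop:good}. Let $z\in A_N$ be the central idempotent with image $\bigoplus_{U\in\Lambda}U\otimes W_U$.

\begin{Lemma}\label{lem:selfadj}
Let $X,Y$ be objects and let $f$ be simple. Let $B_{1,N}$ act on
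\[E=\Hom(f,X\otimes Y\otimes R^{\otimes N})\]
through $Y\otimes R^{\otimes N}$. Then $\ide_X\otimes\pi_Y\otimes z$ is self-adjoint for every non-degenerate $B_{1,N}$-invariant Hermitian form on $E$.
\end{Lemma}

\begin{proof}
By naturality, $\pi_Y$ commutes with $B_{1,N}$, and $F_N$ acts trivially on its image. So the idempotent in question commutes with $B_{1,N}$. Let $E_\Lambda$ be its image and $E'$ its kernel. Then $E_\Lambda$ is a direct sum of members of $\Lambda$.

The module $E'$ is a direct sum of irreducible $B_N$-modules outside $\Lambda$ and of modules $\Hom(c,e\otimes R^{\otimes N})$ with $c,e$ simple and $e\not\cong\one$. A homomorphism from $U\in\Lambda$ to one of the latter lands in $\Hom(c,L_N(e))$, so it is zero. Hence $\Hom_{B_{1,N}}(U,E')=0$ for all $U\in\Lambda$.

The form identifies $E$ with $E^\dagger$. For $U\in\Lambda$, we obtain
\[\dim\Hom_{B_{1,N}}(E,U)=\dim\Hom_{B_{1,N}}(U^\dagger,E)=\dim\Hom_{B_{1,N}}(U^\dagger,E_\Lambda).\]
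The sum of these numbers over $U\in\Lambda$ is the length of $E_\Lambda$. The summand $E_\Lambda$ of $E$ already contributes this much to the left-hand side. Thus $\Hom_{B_{1,N}}(E',U)=0$ for all $U\in\Lambda$. In particular, the map $E'\to E_\Lambda^\dagger$ defined by the form vanishes. So $E'$ is orthogonal to $E_\Lambda$.
\end{proof}

\begin{Proposition}\label{prop:vacuum}
Every space $V(x_1,\dots,x_n;c)$ has a polarizing form for which the projections $\pi_{x_i\otimes\dots\otimes x_j}$, $1\leq i\leq j\leq n$, are all self-adjoint.
\end{Proposition}

\begin{proof}
Fix a bracketing $t_0$ of $R^{\otimes N}$. The idempotent $z$ is nonzero and commutes with $h_{t_0}$. So there are a simple object $g$ and a nonzero homogeneous $w\in\Hom(g,R^{\otimes N})$ with $zw=w$. Choose a simple object $f$ and a nonzero homogeneous $\xi\in H_{cg}^f$. Put $X=x_1\otimes\dots\otimes x_n$ and consider the injection
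\[\iota\colon\ \Hom(c,X)\longrightarrow\Hom(f,X\otimes R^{\otimes N}),\qquad v\longmapsto(v\otimes w)\xi.\]
It commutes with pure braids on the first $n$ strands. Give the source any bracketing $t$ and the target the bracketing $(t,t_0)$. By (H1), $\iota$ shifts degrees by $\deg w+\deg\xi$, which does not depend on $t$. Hence, if $Q$ is the form from Lemma~\ref{lem:probe}\,(a), then $\iota^*Q$ is polarizing.

Write $X=X'\otimes Y\otimes X''$ with $Y=x_i\otimes\dots\otimes x_j$. Use $\beta_{Y,X''}$ to identify $X$ with $X'\otimes X''\otimes Y$. Under this identification, $B_{1,N}$ acts on $X\otimes R^{\otimes N}$ by braids whose permutation fixes the first $n$ strands. It therefore preserves $Q$. By Lemma~\ref{lem:selfadj} and naturality of the braiding,
\[P=\ide_{X'}\otimes\pi_Y\otimes\ide_{X''}\otimes z\]
is self-adjoint for $Q$. Since $P\iota=\iota\pi_Y$, the projection $\pi_Y$ is self-adjoint for $\iota^*Q$.
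\end{proof}

\begin{Corollary}\label{cor:channel}
Let $a,b,c$ be simple, and let $P_c$ be the projection of $a\otimes b$ onto its $c$-isotypic summand. Then $V(a,b,b^*;a)$ has a polarizing form for which both $\pi_{b\otimes b^*}$ and $P_c$ are self-adjoint.
\end{Corollary}

\begin{proof}
Take the form on $V(c,c^*,a,b,b^*;a)$ given by Proposition~\ref{prop:vacuum}, and pull it back along $\iota(v)=\coev_c\otimes v$. As in the previous proof, the pullback is polarizing. It makes $\pi_{b\otimes b^*}$ self-adjoint.

The image of $\iota$ is the image of the self-adjoint projection $\pi_{c\otimes c^*}$. Hence the operator $\kappa$ defined by
\[\iota\kappa=\pi_{c\otimes c^*}\,\pi_{c^*\otimes a\otimes b}\,\iota\]
is self-adjoint. Write $\pi_{c\otimes c^*}=\coev_c\circ\mu$ with $\mu\colon c\otimes c^*\to\one$. Then $\kappa$ is given by the value at $X=a\otimes b$ of the natural endomorphism
\[\kappa_X=(\mu\otimes\ide_X)(\ide_c\otimes\pi_{c^*\otimes X})(\coev_c\otimes\ide_X).\]
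This vanishes for simple $X\not\cong c$. For $X=c$, write $\pi_{c^*\otimes c}=\nu\circ\ev_c$. Then $\kappa_c=(\mu\otimes\ide_c)(\ide_c\otimes\nu)$. This is a nonzero scalar $\lambda$, since $\mu$ and $\nu$ are nonzero multiples of the evaluation and coevaluation for the other dual ${}^*c\cong c^*$.

So $\kappa=\lambda P_c$. If $\kappa\neq0$, then $\kappa$ and $\kappa^2=\lambda\kappa$ are both self-adjoint, and $\lambda$ is real. In either case, $P_c$ is self-adjoint.
\end{proof}

\subsection{The double dual in terms of Hodge degrees}

We now allow $\cB$ to be degenerate.

\begin{Theorem}\label{thm:main}
Let $\cB$ be a braided fusion category over $\mC$ with its balanced Hodge structure. Then all degrees lie in $\frac12\mZ$, and
\[K=(-1)^{2p}\,\frac{|c|}{|a|\,|b|}\]
on the part of $H_{ab}^c$ of degree $p$. Equivalently, $T=\exp(2\pi ih)$.
\end{Theorem}

\begin{proof}
The balanced Hodge structure, the operator $K$ and the norms of $\cB$ are the restrictions of those of $\cZ(\cB)$. We may therefore assume that $\cB$ is non-degenerate.

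Fix $a$ and $b$. On $V=V(a,b,b^*;a)$, consider the bracketings $s=a(bb^*)$ and $t=(ab)b^*$. The vector $v=\ide_a\otimes\coev_b$ has degree $0$ for $s$. In the notation of Lemma~\ref{lem:rotate},
\begin{equation}\label{eq:v}
v=\sum_{c,\alpha}(\alpha\otimes\ide_{b^*})\,\alpha'.
\end{equation}
The summands are linearly independent. By Lemma~\ref{lem:rotate}, the summand for $\alpha$ has degree $2\deg\alpha$ for $t$. So (H2) gives $2\deg\alpha\in\mZ$. By gluing, the degrees on all conformal blocks lie in $\frac12\mZ$.

By Lemma~\ref{lem:K}\,(c) and (H1), $T$ preserves the grading of $H_{ab}^c$. Fix $c$, a degree $p$ and a sign $\tau$ such that
\[H'=\{\alpha\in H_{ab}^c\mid h_{a,b}\alpha=p\alpha,\ T\alpha=\tau\alpha\}\]
is nonzero. We must show that $\tau=(-1)^{2p}$. Let $\Pi\in\End(a\otimes b)$ be the projection onto $H'$ along the other channels and joint eigenspaces. We compute the sign of one number in two ways.

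Define a linear form $\phi\colon V\to\End(a)=\mC$ by
\[\phi(w)=\big(\ide_a\otimes\ev_{b^*}(u_b\otimes\ide_{b^*})\big)w.\]
For $F\in\End(a\otimes b)$, acting on $V$ by $F\otimes\ide_{b^*}$, the scalar $\phi(Fv)$ is the partial quantum trace of $F$ over $b$. Since $\Tr(u_a)=1$,
\begin{equation}\label{eq:trace}
\phi(Fv)=\Tr\big((u_a\otimes u_b)F\big)=\tr(KF).
\end{equation}
In particular,
\begin{equation}\label{eq:sign1}
\phi(\Pi v)=\tau\,\frac{|c|}{|a|\,|b|}\,\dim H'.
\end{equation}

Now let $Q$ be the polarizing form from Corollary~\ref{cor:channel}, linear in its first argument. We have $\phi(v)=1$ and $\pi_{b\otimes b^*}w=\phi(w)v$. As this projection is self-adjoint,
\[Q(w,v)=\phi(w)\,Q(v,v)\qquad\text{for all }w\in V.\]
The operator $M_{a,b}$ is an isometry which preserves each eigenspace of $h_t$, and $Q$ is definite on these orthogonal subspaces. So the spectral projections of $M_{a,b}$ are self-adjoint. By Lemma~\ref{lem:K}\,(c), the product of $P_c$ with one of them is the projection onto the part of the channel $c$ where $T=\tau$.

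Multiply this product by the spectral projection of $h_t$ for the eigenvalue $2p$, and call the result $\Pi'$. The three factors commute, so $\Pi'$ is a self-adjoint projection. Choosing the basis in \eqref{eq:v} to consist of eigenvectors of $T$, we see that $\Pi'v=\Pi v$. Therefore
\begin{equation}\label{eq:sign2}
\phi(\Pi v)=\frac{Q(\Pi'v,v)}{Q(v,v)}=\frac{Q(\Pi'v,\Pi'v)}{Q(v,v)}.
\end{equation}
The vector $\Pi'v$ is nonzero of degree $2p$ for $t$, while $v$ has degree $0$ for $s$. So the sign of \eqref{eq:sign2} is $\varepsilon(2p)/\varepsilon(0)=(-1)^{2p}$. Comparison with \eqref{eq:sign1} gives $\tau=(-1)^{2p}$.
\end{proof}

\subsection{Integral Hodge structures}

By Theorem~\ref{thm:Godfard}\,(b), every Hodge structure on $\cB$ is a shift $h+\partial\delta$ of the balanced one. The following theorem identifies the integral ones.

\begin{Theorem}\label{thm:integral}
Let $\cB$ be a braided fusion category over $\mC$.
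\begin{enumerate}\itemsep=0pt
\item[$(a)$] The Hodge structure $h+\partial\delta$ is integral if and only if
\[d_x=|x|\exp(2\pi i\delta_x)\]
is the dimension function of a pivotal structure. Every pivotal structure arises in this way. Thus $\cB$ has an integral Hodge structure if and only if it is pivotal.
\item[$(b)$] The category $\cB$ has a self-dual integral Hodge structure if and only if it has a spherical structure. Given the latter, one may take $\delta_x=0$ if $d_x>0$ and $\delta_x=\frac12$ if $d_x<0$.
\item[$(c)$] The balanced Hodge structure is integral if and only if $\cB$ is pseudo-unitary.
\end{enumerate}
\end{Theorem}

\begin{proof}
By gluing and connectedness of $\cM_n$, integrality can be tested on the spaces $H_{ab}^c$. Let $p$ be a degree of $h$ on $H_{ab}^c$. By Theorem~\ref{thm:main}, the equality $K=d_c/(d_ad_b)$ holds in degree $p$ if and only if $p+\delta_a+\delta_b-\delta_c\in\mZ$. With Lemma~\ref{lem:K}\,(a), this proves the first claim of part (a).

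Given a pivotal structure $d$, put $e_x=d_x/|x|$. Then $e_\one=1$, and $e_c^2=e_a^2e_b^2$ whenever $H_{ab}^c\neq0$, by Lemma~\ref{lem:K}\,(b). So $x\mapsto e_x^2$ is a character of the finite universal grading group of $\cB$ \cite[Section~4.14]{EGNO}. Hence the $e_x$ are roots of unity, and $e_x=\exp(2\pi i\delta_x)$ for a rational shift $\delta$.

For part (b), suppose that $d$ is spherical. Theorem~\ref{thm:main} for $H_{xx^*}^\one$ gives $d_xd_{x^*}=|x|^2$, so $d_x=d_{x^*}=\pm|x|$. The stated shift satisfies $\bar\delta=\delta$. Thus $h+\partial\delta$ is integral by (a) and self-dual by \eqref{eq:dualshift}. Conversely, let $h+\partial\delta$ be integral and self-dual. Then $\partial(\delta-\bar\delta)=0$, so $\delta-\bar\delta$ is a homomorphism from the universal grading group to $\mQ$, and it vanishes. The pivotal structure from (a) then satisfies $d_x=d_{x^*}$.

For part (c), we see from (a) that $h$ is integral if and only if $x\mapsto|x|$ is the dimension function of a pivotal structure. If so, it is a positive character of the Grothendieck ring. It then equals $\FPdim$, and $\cB$ is pseudo-unitary. Conversely, a pseudo-unitary category has a spherical structure with positive dimensions \cite[Proposition~8.23]{ENO}, and these equal $|x|$.
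\end{proof}

\begin{Corollary}\label{cor:modular}
Every ribbon fusion category over $\mC$ has a self-dual integral Hodge structure. If the category is modular, then its modular functor has a Hodge structure with integer degrees in every genus.
\end{Corollary}

\begin{proof}
A ribbon fusion category is spherical, so the first claim is Theorem~\ref{thm:integral}\,(b). In the modular case, extend this Hodge structure by Theorem~\ref{thm:Godfard}\,(c). The genus zero blocks of the modular functor are the $V(x_1,\dots,x_n;\one)$, which have integer degrees. In any genus, gluing identifies the fiber at a maximally degenerate curve with a direct sum of tensor products of genus zero blocks. The moduli stacks are connected, so all degrees are integers.
\end{proof}

\subsection{Dimensions from Hodge numbers}

Let $N_{ab}^c(p)$ be the dimension of the part of $H_{ab}^c$ of balanced degree $p$. The sums $\sum_pN_{ab}^c(p)$ are the fusion rules, which determine the Frobenius--Perron dimensions. The signed sums determine the categorical dimensions in the same way.

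\begin{Corollary}\label{cor:dims}
Put $\widetilde N_{ab}^c=\sum_p(-1)^{2p}N_{ab}^c(p)$. Then $x\mapsto|x|$ is the unique function $\chi\colon\cO\to\mR_{>0}$ such that
\[\chi(a)\chi(b)=\sum_c\widetilde N_{ab}^c\,\chi(c)\qquad\text{for all }a,b\in\cO.\]
Hence the numbers $N_{ab}^c(p)$ determine the global dimension of $\cB$ and the dimension functions of all its pivotal structures.
\end{Corollary}

\begin{proof}
Taking $F=\ide$ in \eqref{eq:trace} gives $\tr(K_{a,b})=1$. By Theorem~\ref{thm:main}, this is the stated identity for $\chi(x)=|x|$.

Lemma~\ref{lem:rotate} gives $\widetilde N_{ab}^c=\widetilde N_{cb^*}^a$. So any positive solution $\chi$ satisfies
\[\chi(b)\sum_a|a|\chi(a)=\sum_{a,c}\widetilde N_{ab}^c\,|a|\chi(c)=|b^*|\sum_c|c|\chi(c).\]
It follows that $\chi(b)=|b|$. The last claim follows from Theorem~\ref{thm:integral}\,(a).
\end{proof}

\subsection{Examples for $\mathrm{SU}(2)$}\label{sec:examples}

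We compare Theorem~\ref{thm:main} with the Hodge numbers computed geometrically in \cite[Section~1.5]{God2}. Let $0<s<r$ be coprime odd integers. The corresponding $\mathrm{SU}(2)$ category has self-dual simple objects $0,\dots,r-2$. Up to the factor $(-1)^k$, which depends on the spherical structure, their dimensions are
\[d_k=\frac{\sin((k+1)\pi s/r)}{\sin(\pi s/r)}.\]
For $1\leq k\leq r-2$, set $e_k=1$ if
\[\lfloor 2s/r\rfloor+\lfloor ks/r\rfloor+\lfloor(k+1)s/r\rfloor\]
is even, and $e_k=0$ otherwise. Thus $e_1=1$, and $e_k=1$ exactly when $d_1d_{k-1}d_k>0$.

In Godfard's Hodge structure, the lines $V(k,k;\one)$ and $V(1,k-1,k;\one)$ both have degree $p_k=e_1+\dots+e_k$. The balanced Hodge structure is its shift by $\delta_k=-p_k/2$. So the balanced degree of $H_{1,k-1}^k$ is
\[p_k-\frac{p_1+p_{k-1}+p_k}{2}=\frac{e_k-1}{2}.\]
This is $0$ when $K=d_k/(d_1d_{k-1})$ is positive and $-\frac12$ when it is negative, as Theorem~\ref{thm:main} requires.

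For $r=5$ and $s=3$, the objects $0$ and $2$ form the Yang--Lee category, with $d_2=(1-\sqrt5)/2$. This category is not pseudo-unitary, and $H_{22}^2$ has balanced degree $-\frac12$. The shift $\delta_2=\frac12$ from Theorem~\ref{thm:integral}\,(b) puts $H_{22}^2$ in degree $0$ and $H_{22}^0$ in degree $1$.

\appendix
\section{Growth of braided symmetric powers}\label{appendix}

Let $\cD$ be any braided fusion category over $\mC$. For an object $W$, let $\Sym_N(W)$ be the largest subobject of $W^{\otimes N}$ on which $B_N$ acts trivially. The estimate below compares the order of the symmetric group with the exponential growth of tensor powers. Etingof--Penneys \cite{EP} use such a comparison in braided categories to prove rigidity.

\begin{Proposition}\label{prop:growth}
For every object $W$ of $\cD$, the limit
\[\gamma(W)=\lim_{N\to\infty}\big(\FPdim\,\Sym_N(W)\big)^{1/N}\]
exists and is at most $1$.
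\end{Proposition}

\begin{proof}
We have $\Sym_{N+N'}(W)\subseteq\Sym_N(W)\otimes\Sym_{N'}(W)$, so the limit exists by Fekete's lemma.

We first find a bound which does not depend on $W$. Let $G$ be the direct sum of the simple objects of $\cD$, and embed $W$ in $\mC^s\otimes G$ for some $s\geq1$. Let $G_k\subseteq G^{\otimes k}$ be the subobject fixed by the pure braid group. It carries an action of the symmetric group $\mathfrak S_k$, and
\[\Sym_k(W)\subseteq\Sym_k(\mC^s\otimes G)=\big((\mC^s)^{\otimes k}\otimes G_k\big)^{\mathfrak S_k}.\]
Write $\ell(\sigma)$ for the number of cycles of $\sigma\in\mathfrak S_k$. For a representation $E$ of $\mathfrak S_k$ with character $\chi_E$,
\[\dim\big((\mC^s)^{\otimes k}\otimes E\big)^{\mathfrak S_k}=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}s^{\ell(\sigma)}\chi_E(\sigma)\leq\binom{s+k-1}{k}\dim E.\]
Applying this to $E=\Hom(c,G_k)$ for each simple $c$ gives
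\[\FPdim\,\Sym_k(W)\leq\binom{s+k-1}{k}\FPdim(G)^k.\]
The binomial coefficient is a polynomial in $k$. Hence $\gamma(W)\leq\FPdim(G)$ for every $W$.

Now group $kN$ strands into $k$ cables of $N$ strands. This shows that $\Sym_{kN}(W)\subseteq\Sym_k(\Sym_N(W))$, and so
\[\gamma(W)^N\leq\gamma(\Sym_N(W))\leq\FPdim(G)\]
for all $N$. Therefore $\gamma(W)\leq1$.
\end{proof}

\end{document}
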